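\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Dihedral rigidity of curved polytopes in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Scalar curvature, mean curvature, dihedral rigidity, static potential, mixed volume.}
\subjclass[2020]{53C24, 53C21, 52A39}

\begin{abstract}
We prove a converse to Gromov's dihedral rigidity. A simple polytope with arbitrarily curved facets in a space form, other than a simplex, is dihedrally rigid only if it is a convex polytope of Euclidean space or of the half-space model of hyperbolic space. For certain small simplices of the round sphere we prove a local dihedral rigidity theorem with matching angles. It has a positive scalar curvature bound and no comparison of lengths.
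\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge 3$ and $\delta$ is the Euclidean metric. For a metric $g$ on a domain we write $R_g$ for the scalar curvature, $\nu$ for the outward unit normal, $A=\nabla\nu$ for the second fundamental form of the boundary and $H_g=\tr A$ for its mean curvature.

A \emph{curved polytope} $\Omega$ is the image of a compact convex polytope $P\subset\R^n$ with non-empty interior under a diffeomorphism defined near $P$. It is \emph{simple} if every vertex lies on exactly $n$ facets. The facets are denoted by $F_\ell$, their normals by $\nu_\ell$, and the faces of codimension two by $F_{ij}=F_i\cap F_j$. Metrics are assumed to be smooth in a neighborhood of $\Omega$.

\begin{definition}
Two metrics $g,g'$ on $\Omega$ have \emph{matching angles} if $g'(\nu_i',\nu_j')=g(\nu_i,\nu_j)$ at every common point of two facets $F_i,F_j$. If moreover $R_{g'}\ge R_g$ on $\Omega$ and $H_{g'}\ge H_g$ on every facet, we call $g'$ a \emph{competitor} of $g$. It is \emph{strict} if these inequalities are strict everywhere. We call $(\Omega,g)$ \emph{extremal} if it has no strict competitor, and \emph{locally extremal} if it has none in some $C^\infty$-neighborhood of $g$.
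\end{definition}

Local extremality is a very weak form of dihedral rigidity. Gromov \cite{Gr} proposed dihedral rigidity as a way to express lower bounds on scalar curvature, for Euclidean polytopes and for parabolic cubes in hyperbolic space. The Euclidean case was studied in \cite{Li1,WXY,Br,NS} and the hyperbolic case in \cite{Li2,CWa,CW}, among other works. We use the following statement, due to Brendle \cite{Br} for $a=0$ and, after a rotation and a rescaling, to Chai and Wan \cite[Theorem 1.3]{CW} for $a\neq0$.

\begin{theorem}[Brendle, Chai--Wan]\label{known}
Let $P\subset\R^n$ be a convex polytope with outward unit normals $N_\ell$, and let $a\in\R^n$. Suppose that $g$ and $\delta$ have matching angles on $P$, that $R_g\ge -n(n-1)|a|^2$, and that $H_g\ge (n-1)\langle a,N_\ell\rangle$ on each $F_\ell$. Then equality holds throughout and $g$ has constant curvature $-|a|^2$.
\end{theorem}

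Thus the convex polytopes of $\R^n$ are extremal, and so are the linear convex polytopes of the Poincar\'e half-space model. We call the polytopes of these two families \emph{parabolic}. It is natural to ask whether other polytopes are extremal, and in particular whether the sphere contains any. Our first result says that there are very few candidates.

To state it, realize the space form $\M$ of curvature $k=1,0,-1$ in $\R^{n+1}$ as
\[
y_0^2+|y'|^2=1,\qquad 2y_0=|y'|^2,\qquad y_0=\sqrt{1+|y'|^2},
\]
respectively, where $y'=(y_1,\dots,y_n)$. The metric is induced by $k\,dy_0^2+|dy'|^2$. The projection $\pi(y)=(y_0,\dots,y_{n-1})$ embeds $\M\cap\{y_n>0\}$ in $\R^n$. For a convex polytope $K$ in its image, we call $\pi^{-1}(K)\cap\M\cap\{y_n>0\}$ the \emph{vertical polytope over $K$}. Recall that $K$ is \emph{indecomposable} if every polytope with the same normal fan is homothetic to $K$.

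\begin{theorem}\label{classification}
Let $\Omega\subset\M$ be a locally extremal curved polytope. Then, up to an isometry of $\M$, either $\Omega$ is parabolic, or $\Omega$ is the vertical polytope over an indecomposable convex polytope.
\end{theorem}

Nothing is assumed about the shape of the facets or the size of $\Omega$. Together with Theorem \ref{known}, this settles the question for cubes, prisms and all other simple combinatorial types but one.

\begin{corollary}\label{simple}
Let $\Omega\subset\M$ be a simple curved polytope which is not a simplex. Then $\Omega$ is extremal if and only if it is parabolic. In particular, no such polytope in the sphere is extremal.
\end{corollary}

The exception in Theorem \ref{classification} does occur. Let $P\subset\R^n$ be a \emph{Coxeter simplex}, that is, a simplex whose dihedral angles are of the form $\pi/m$ with $m$ an integer. An example is $\{1\ge x_1\ge\dots\ge x_n\ge0\}$. Write $P=\bigcap_i\{\langle N_i,x\rangle\le d_i\}$. For small $k>0$, the part of the upper hemisphere of curvature $k$ that lies over $P$ has the metric
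\[
g_k=\delta+\frac{k\,\langle x,dx\rangle^2}{1-k|x|^2}.
\]
Its facets are umbilic, and their principal curvatures and exterior angles are the constants given by
\begin{equation}\label{data}
\kappa_i=\frac{-kd_i}{\sqrt{1-kd_i^2}},\qquad
\cos\bar\theta_{ij}=\frac{\langle N_i,N_j\rangle-kd_id_j}{\sqrt{(1-kd_i^2)(1-kd_j^2)}}.
\end{equation}

\begin{theorem}\label{sphere}
For every Coxeter simplex $P$ there is $\varepsilon_0>0$ with the following property. Let $0<k<\varepsilon_0$, and let $g$ be a metric on $P$ with $\|g-\delta\|_{C^2(P)}<\varepsilon_0$ such that
\begin{enumerate}
\item[(i)] $R_g\ge n(n-1)k$ on $P$,
\item[(ii)] $H_g\ge(n-1)\kappa_i$ on each $F_i$,
\item[(iii)] $g(\nu_i,\nu_j)=\cos\bar\theta_{ij}$ on each $F_{ij}$.
\end{enumerate}
Then $(P,g)$ is isometric to the spherical simplex $(P,g_k)$.
\end{theorem}

Rigidity theorems for positive scalar curvature bounds usually compare lengths. Llarull's theorem \cite{Ll} and its version for domains \cite[Theorem 1.1]{CW} require a contracting map. The theorems on spherical caps by Brendle--Marques \cite{BM} and Zhang--Zhao \cite{ZZ} prescribe the boundary metric. In Theorem \ref{sphere} the metric $g$ may be smaller or larger than $g_k$, both in the interior and on the boundary. The theorem is only local, however. We do not know whether these simplices are extremal among all metrics, and we do not decide the remaining indecomposable cases.

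For products of simplices with Euclidean angles, we can drop the assumption that the model has constant curvature. Theorem \ref{known} then gives the only obstruction.

\begin{theorem}\label{products}
Let $P$ be an orthogonal product of Euclidean simplices, for instance a cube, and let $\sigma,\kappa_\ell\in\R$. There is a metric on $P$ with the angles of $\delta$, with $R>\sigma$, and with $H>(n-1)\kappa_\ell$ on each $F_\ell$, if and only if
\begin{equation}\label{criterion}
\sigma<-n(n-1)|a|^2\quad\text{for every } a\in\R^n \text{ with } \langle a,N_\ell\rangle\le\kappa_\ell\text{ for all }\ell.
\end{equation}
\end{theorem}

Our proofs use several known ideas. Static potentials as obstructions to deforming scalar curvature go back to Fischer--Marsden \cite{FM}, and the boundary condition appears in Cruz--Vit\'orio \cite{CV}. Deformations that are trivial to first order and gain at second order were used by Brendle--Marques--Neves \cite{BMN}. A relation between the Hessian of volume and the discrete Hilbert--Einstein functional was studied by Izmestiev \cite{Iz}. The proof of Theorem \ref{sphere} follows the scheme of \cite{FM,BM}, for which we construct a version of Ebin's slice \cite{Eb} with corners. The main new point is a way of tilting the facets whose second order effect is, up to sign, exactly the second variation of the volume of a Euclidean polytope (Proposition \ref{tilt}). Minkowski's quadratic inequality then decides the sign.

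\

Here is the plan of the paper.

\

Section \ref{sec:static} identifies the first order obstruction to finding a strict competitor. Section \ref{sec:class} contains the tilting construction and the proofs of Theorem \ref{classification} and Corollary \ref{simple}. Theorem \ref{sphere} is proved in Section \ref{sec:sphere} and Theorem \ref{products} in Section \ref{sec:products}.

\section{Static potentials on a polytope}\label{sec:static}

In this section $\Omega$ is a curved polytope in a simply connected space form of curvature $k$, with metric $g$. We write $S$ for the union of its faces of codimension two. A dot denotes the derivative along a variation $h$ of the metric.

On $F_{ij}$ define $\theta_{ij}\in(0,\pi)$ by $\cos\theta_{ij}=g(\nu_i,\nu_j)$. The outward conormal of $F_i$ there is $\eta_{ij}=(\nu_j-\cos\theta_{ij}\,\nu_i)/\sin\theta_{ij}$. Differentiating the cosine gives
\begin{equation}\label{angle}
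\begin{split}
\dot\theta_{ij}&=\frac{h(\nu_i,\nu_j)-\frac12\cos\theta_{ij}\,\big(h(\nu_i,\nu_i)+h(\nu_j,\nu_j)\big)}{\sin\theta_{ij}}\\
&=\tfrac12h(\nu_i,\eta_{ij})+\tfrac12h(\nu_j,\eta_{ji}).
\end{split}
\end{equation}

\begin{proposition}\label{first variation}
If $\nabla^2V=-kVg$, then for every smooth $h$
\begin{equation}\label{variation}
\int_\Omega V\dot R+2\sum_\ell\int_{F_\ell}V\dot H
=-\sum_\ell\int_{F_\ell}\big\langle VA-\nu(V)g,\,h|_{F_\ell}\big\rangle
-2\sum_{F_{ij}}\int_{F_{ij}}V\dot\theta_{ij}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be the tangential part of $h(\nu,\cdot)^\sharp$ along a facet $F$. We use the standard formulas
\begin{align*}
\dot R&=\dv\dv h-\Delta\tr h-(n-1)k\tr h,\\
2\dot H&=\nu(\tr h)-(\dv h)(\nu)-\dv_FZ-\langle A,h|_F\rangle .
\end{align*}
Integrate $V\dot R$ by parts twice. The interior terms cancel, and the remaining boundary integrand is
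\[
V(\dv h)(\nu)-V\nu(\tr h)-Z(V)+\nu(V)\tr_Fh .
\]
Adding $2V\dot H$ leaves $-\dv_F(VZ)-\langle VA-\nu(V)g,h|_F\rangle$. The divergence theorem on each facet and \eqref{angle} give \eqref{variation}.
\end{proof}

\begin{definition}
A \emph{static potential} of $\Omega$ is a function $V$, positive on all of $\Omega$, such that
\begin{equation}\label{static}
\nabla^2V=-kVg\ \text{ on }\Omega,\qquad VA=\nu(V)\,g|_{F_\ell}\ \text{ on each }F_\ell .
\end{equation}
\end{definition}

A solution of the first equation is determined by its $1$-jet at one point. At a vertex, the second equation determines $dV$ from $V$. So a static potential is unique up to a positive factor.

Call a variation \emph{admissible} if $h=2ug+h_0$, where $u$ is smooth and $h_0$ vanishes near $S$. The metrics $e^{2tu}(g+th_0)$ then have the same angles as $g$.

\begin{lemma}\label{alternative}
Let $f\in C(\Omega)$ and $b_\ell\in C(F_\ell)$. Suppose that either $\Omega$ has no static potential, or its static potential satisfies
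\[
\int_\Omega Vf+2\sum_\ell\int_{F_\ell}Vb_\ell>0.
\]
Then some admissible variation satisfies $f+\dot R>0$ on $\Omega$ and $b_\ell+\dot H>0$ on each $F_\ell$.
\end{lemma}

\begin{proof}
Suppose there is no such variation. By the Hahn--Banach theorem there are non-negative measures $m$ on $\Omega$ and $\beta_\ell$ on $F_\ell$, not all zero, with $\int f\,dm+2\sum\int b_\ell\,d\beta_\ell\le0$ and
\begin{equation}\label{annihilate}
\int\dot R\,dm+2\sum_\ell\int\dot H\,d\beta_\ell=0\quad\text{for all admissible }h.
\end{equation}
It suffices to show that $m=V\,dv$ and $\beta_\ell=V\,dA$ for a static potential $V$.

Variations supported in the interior give $\nabla^2m=-kmg$ there, in the sense of distributions. Hence $m=V\,dv$ in the interior, where $V\ge0$ is the restriction of a smooth solution on the whole space form. For $h=2ug$ we have
\[
\dot R=-2(n-1)(\Delta u+nku),\qquad \dot H=(n-1)\nu(u)-Hu .
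\]
Let $\rho_\ell$ be a defining function of $F_\ell$, and let $\chi\in C_c^\infty(\R)$ satisfy $\chi'(0)=\chi''(0)=1$. Take $u=\varepsilon^2\chi(\rho_\ell/\varepsilon)$ and let $\varepsilon\to0$. Then $u\to0$ in $C^1$, while $\Delta u\to|d\rho_\ell|^2\mathbf 1_{F_\ell}$ pointwise and boundedly. So $m(F_\ell)=0$, and $m=V\,dv$ on $\Omega$.

Consider the vector-valued measure $\mathbf m=\sum_\ell\nu_\ell\,(\beta_\ell-V\,dA|_{F_\ell})$. By Green's formula and \eqref{annihilate}, we have $|\int du(\mathbf m)|\le C\|u\|_{C^0}$. Taking $u=\varepsilon\zeta\chi(\rho_\ell/\varepsilon)$ with $\zeta$ an arbitrary smooth function shows that $d\rho_\ell(\mathbf m)=0$ on $F_\ell$. On each open face, $\mathbf m$ takes values in the span of the normals of the facets containing that face. Therefore $\mathbf m=0$, and $\beta_\ell=V\,dA$ on $F_\ell\setminus S$. On $S$ we get $\sum\nu_\ell\beta_\ell=0$. Pairing with a vector field that points strictly into $\Omega$ gives $\beta_\ell(S\cap F_\ell)=0$.

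In particular $V\not\equiv0$. Now \eqref{variation} and \eqref{annihilate}, applied with $h=h_0$, give the boundary equation in \eqref{static}. Finally, suppose that $V(p)=0$. Then $p$ is a minimum point, so $dV$ vanishes on the tangent space of the open face containing $p$. By the boundary equation it also vanishes on the normals at $p$. Thus $dV(p)=0$ and $V\equiv0$, a contradiction.
\end{proof}

\section{Classification of extremal polytopes}\label{sec:class}

In this section we prove Theorem \ref{classification}. Let $\Omega\subset\M$ be locally extremal. Lemma \ref{alternative} with $f=0$ and $b_\ell=0$ shows that $\Omega$ has a static potential $V$. In particular its facets are umbilic, with constant principal curvatures $\kappa_\ell=\nu_\ell(V)/V$.

\subsection{The associated Euclidean polytope}

The restriction to $\M$ of an affine function $u$ on $\R^{n+1}$ satisfies $\nabla^2u=(c_u-ku)g$ with a constant $c_u$. For two such functions, differentiation shows that
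\begin{equation}\label{form}
[u,w]:=g(\nabla u,\nabla w)+kuw-c_uw-c_wu
\end{equation}
is constant. The potential $V$ is affine, with $c_V=0$. Put $\epsilon=[V,V]$. After scaling $V$ and applying an isometry of $\M$, one of the following holds.
\begin{enumerate}
\item[(a)] $\epsilon=0$. Either $k=0$ and $V=1$, or $k=-1$ and $V=1/x^1$ in the half-space model $g=(x^1)^{-2}\delta$.
\item[(b)] $\epsilon=1$ and $V=y_n$.
\item[(c)] $\epsilon=-1$, $k=-1$ and $V=y_0$.
\end{enumerate}

We will use that a curved polytope in $\R^n$ whose facets lie in hyperplanes is a convex polytope. Indeed, near each point it is a union of chambers of the hyperplanes through that point, so it agrees there with its tangent cone, which is convex. A closed, connected, locally convex set is convex by Tietze's theorem.

The boundary equation in \eqref{static} says that the facets are totally geodesic for $V^{-2}g$. In case (a) this metric is $\delta$, so $\Omega$ is parabolic.

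In cases (b) and (c), let $x:\{V>0\}\to\R^n$ be the embedding given by the $n$ coordinates $y_a$ other than $V$. For each of the three quadrics, Lebesgue measure pulls back to
\begin{equation}\label{jacobian}
dx=V\,dv .
\end{equation}
An umbilic hypersurface of $\M$ lies in a hyperplane section. So $F_\ell\subset\{u_\ell=0\}$ for an affine function $u_\ell$ with $\nabla u_\ell=\nu_\ell$ on $F_\ell$. Then
\begin{equation}\label{orthogonal}
c_{u_\ell}=\kappa_\ell,\qquad [u_\ell,u_\ell]=1,\qquad [u_\ell,V]=\nu_\ell(V)-\kappa_\ell V=0 .
\end{equation}
The affine functions orthogonal to $V$ are exactly the affine functions of $x$. Thus $u_\ell=\langle n_\ell,x\rangle-d_\ell$ for some $n_\ell\in\R^n$ and $d_\ell\in\R$, and
\[
K:=x(\Omega)=\bigcap_\ell\{\langle n_\ell,\cdot\rangle\le d_\ell\}
\]
is a convex polytope. In case (b), $\Omega$ is the vertical polytope over $K$.

\subsection{Tilting the facets}

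Let $L$ be a polytope with the same normal fan as $K$, and let $c\in\R$. For small $s\ge0$ consider the polynomial
\[
W(s)=\operatorname{Vol}\big((1-cs)K+sL\big).
\]

\begin{proposition}\label{tilt}
If $\epsilon W''(0)<0$, then $\Omega$ is not locally extremal.
\end{proposition}

\begin{proof}
Put $t_\ell=\max_L\langle n_\ell,\cdot\rangle-cd_\ell$, so that $(1-cs)K+sL=\bigcap_\ell\{u_\ell\le st_\ell\}$. For small $\tau$ define
\[
u_\ell^\tau=u_\ell-\tau t_\ell V .
\]
By \eqref{orthogonal},
\begin{equation}\label{gram}
c_{u^\tau_\ell}=\kappa_\ell,\qquad [u_i^\tau,u_j^\tau]=[u_i,u_j]+\epsilon\tau^2t_it_j .
\end{equation}

We first find vector fields $Z_\tau$ near $\Omega$, depending smoothly on $\tau$, such that $du_\ell^\tau(Z_\tau)=t_\ell$ in a fixed neighborhood of each $F_\ell$. Consider the facets through a point $p\in\Omega$. The corresponding facets of $K$ have a common point, and so do those of $L$. Hence every linear relation among their $n_\ell$ also holds among their $d_\ell$, their $t_\ell$ and their $u_\ell^\tau$. Near $p$ it is therefore enough to solve the equations for a maximal independent subfamily. A partition of unity gives $Z_\tau$.

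Let $\phi_\tau$ be the flow of the time-dependent field $VZ_\tau$. The function $w_\ell=u_\ell^\tau\circ\phi_\tau$ has zero $\tau$-derivative on $F_\ell$, so it vanishes there. Set $g_\tau=\phi_\tau^*g$ and $Y_\tau=\phi_\tau^*Z_\tau$. By \eqref{form} and \eqref{gram},
\[
R_{g_\tau}=R_g,\qquad H_{g_\tau}=(n-1)\kappa_\ell\,(1+\epsilon\tau^2t_\ell^2)^{-1/2}\ \text{ on }F_\ell,
\]
and $g_\tau^{-1}(dw_i,dw_j)=g(\nu_i,\nu_j)+\epsilon\tau^2t_it_j$ on $F_i\cap F_j$, including for $i=j$. Since $dw_\ell(Y_\tau)=t_\ell$ on $F_\ell$, the metric $\hat g_\tau$ defined by
\[
\hat g_\tau^{-1}=g_\tau^{-1}-\epsilon\tau^2\,Y_\tau\otimes Y_\tau
\]
has exactly the angles of $g$.

Let $Y=Z_0$ and $h=Y^\flat\otimes Y^\flat$. Then $\hat g_\tau=g_\tau+\epsilon\tau^2h+O(\tau^3)$, and so
\[
R_{\hat g_\tau}=R_g+\tau^2f+O(\tau^3),\qquad H_{\hat g_\tau}=H_g+\tau^2b_\ell+O(\tau^3),
\]
where $f=\epsilon\dot R$ and $b_\ell=\epsilon\big(\dot H-\frac{n-1}2\kappa_\ell t_\ell^2\big)$. Write $\eta$ for the outward conormal of $\partial F_\ell$. From \eqref{angle}, \eqref{variation} and $g(Y,\nu_\ell)=t_\ell$ we obtain
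\begin{equation}\label{mass}
\int_\Omega Vf+2\sum_\ell\int_{F_\ell}Vb_\ell
=-\epsilon\sum_\ell t_\ell\Big((n-1)\kappa_\ell t_\ell\int_{F_\ell}V+\int_{\partial F_\ell}Vg(Y,\eta)\Big).
\end{equation}

It remains to identify the sum. The time $s$ flow of $Y$ moves $F_\ell$ to a hypersurface $F_\ell(s)\subset\{u_\ell=st_\ell\}$, so it moves $\Omega$ to $x^{-1}((1-cs)K+sL)$. By \eqref{jacobian},
\[
W'(s)=\sum_\ell t_\ell\int_{F_\ell(s)}\frac{V}{|\nabla u_\ell|}.
\]
On $F_\ell$ the integrand equals $V$, and its normal derivative is $\nu(V)-V\nabla^2u_\ell(\nu,\nu)=0$. The first variation formula for an integral over a hypersurface with boundary now shows that the right-hand side of \eqref{mass} equals $-\epsilon W''(0)$.

This number is positive by assumption. Let $2ug+h_0$ be the admissible variation given by Lemma \ref{alternative}. For small $\tau\ne0$, the metrics $e^{2\tau^2u}(\hat g_\tau+\tau^2h_0)$ are strict competitors, and they converge smoothly to $g$.
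\end{proof}

\subsection{Proof of Theorem \ref{classification}}

Let $v_j$ be the mixed volume of $j$ copies of $L$ and $n-j$ copies of $K$. Minkowski's quadratic inequality states that $v_1^2\ge v_0v_2$. By Bol's theorem \cite[Section 7.6]{Sch}, equality forces $K$ to be an $(n-2)$-tangential body of a homothetic copy of $L$. In particular, every facet hyperplane of $K$ then supports that copy. Since $K$ and $L$ have the same facet normals, equality can hold only if they are homothetic.

\begin{proof}[Proof of Theorem \ref{classification}]
In case (a), $\Omega$ is parabolic. In the other cases
\[
W''(0)=n(n-1)\,(v_2-2cv_1+c^2v_0).
\]
If $\epsilon=-1$, take $L=K$ and $c=0$. Then $W''(0)>0$, so Proposition \ref{tilt} excludes case (c). If $\epsilon=1$ and $K$ is decomposable, take $L$ not homothetic to $K$ and $c=v_1/v_0$. Then $W''(0)<0$, which is excluded in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
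If $K$ is simple, small independent parallel displacements of its facets preserve the normal fan. The homothetic copies of $K$ form a family of dimension $n+1$. So $K$ is decomposable if it has more than $n+1$ facets. Now apply Theorems \ref{classification} and \ref{known}.
\end{proof}

\section{Rigidity of simplices in the sphere}\label{sec:sphere}

In this section we prove Theorem \ref{sphere}. Fix a Coxeter simplex $P$ with barycentric coordinates $\lambda_0,\dots,\lambda_n$, where $F_i=\{\lambda_i=0\}$. Positive constants $c,C$ depend only on $P$. The reflections in the facets generate a discrete group $\Gamma$ with fundamental domain $P$, and the stabilizer of a point of $P$ is generated by the reflections in the facets through it. Let $\mathbb T$ be the torus obtained by dividing $\R^n$ by the translations in $\Gamma$.

Up to scale, $(P,g_k)$ is a vertical polytope. By \eqref{form} it has the data \eqref{data} and the static potential $V_k=\sqrt{1-k|x|^2}$. For a metric $g$ and a function $w$ put
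\[
I_k(g,w)=\int_Pw\,\big(R_g-n(n-1)k\big)\,dv_g+2\sum_i\int_{F_i}w\,\big(H_g-(n-1)\kappa_i\big)\,dA_g .
\]
By Proposition \ref{first variation}, the first variation of $I_k$ at $(g_k,V_k)$ vanishes in every direction with $\dot\theta_{ij}=0$ on all $F_{ij}$. Hypotheses (i) and (ii) give $I_k(g,w)\ge0$ for all $w>0$. We will find a $w$ for which this forces rigidity.

\subsection{Linearizing the angle condition}

Let $\mathrm{Sym}$ be the space of symmetric $n\times n$ matrices. For $G\in\mathrm{Sym}$ near $\delta$, let $\theta(G)=(\theta_{ij}(G))_{i<j}$ be the exterior angles of $P$ for the constant metric $G$. Let $\Theta$ be the differential of $\theta$ at $\delta$. By \eqref{angle}, $(\Theta T)_{ij}=0$ means that
\begin{equation}\label{linear angle}
T(N_i,N_j)=\tfrac12(a_i+a_j)\langle N_i,N_j\rangle,\qquad a_i:=T(N_i,N_i).
\end{equation}
This holds, for instance, if $N_i$ and $N_j$ are eigenvectors of $T$.

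Up to a factor, the only linear relation among the normals is $\sum|F_j|N_j=0$. If $\Theta T=0$, then \eqref{linear angle} gives $\sum a_j|F_j|N_j=0$. So all $a_j$ are equal and $T\in\R\delta$. Let $\omega=(|F_{ij}|)_{i<j}$. Formula \eqref{variation} with $V=1$ and constant $h$ gives $\langle\omega,\Theta T\rangle=0$. Counting dimensions, $T\mapsto(\Theta T,\tr T)$ is an isomorphism from $\mathrm{Sym}$ to $\omega^\perp\times\R$.

Put $\Lambda=\sum_{i<j}\omega_{ij}(\lambda_i+\lambda_j)$, which is positive on $P$. For $x\in P$, small $k$, and $G$ near $\delta$, let $\vartheta=\theta(G)-\theta(g_k(x))$, and define $T=T_k(x,G)\in\mathrm{Sym}$ by
\begin{equation}\label{chart}
(\Theta T)_{ij}=\vartheta_{ij}-\langle\omega,\vartheta\rangle\frac{\lambda_i+\lambda_j}{\Lambda},\qquad
\tr T=\log\frac{\det G}{\det g_k(x)} .
\end{equation}
At $k=0$ and $G=\delta$, the derivative of $T$ in $G$ is the identity. So there is a local inverse $G=G_k(x,T)$, smooth in $(k,x,T)$, and $G_k(x,s\delta)=e^sg_k(x)$. Since $\lambda_i+\lambda_j=0$ on $F_{ij}$, a metric satisfies (iii) if and only if the corresponding field $T$ satisfies the linear condition
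\begin{equation}\label{edge}
(\Theta T)_{ij}=0\ \text{ on each }F_{ij}.
\end{equation}

\subsection{Choice of gauge}

Fix $\alpha=3/4$ and consider the Banach spaces
\begin{align*}
\mathcal X&=\{X\in C^{1,\alpha}\cap H^2(P;\R^n):\ \langle X,N_i\rangle=0\text{ on each }F_i\},\\
\mathcal Y&=\{T\in C^{\alpha}\cap H^1(P;\mathrm{Sym}):\ T\text{ satisfies \eqref{edge}}\}.
\end{align*}
Call a field $T$ \emph{reflective} at $x$ if $N_i$ is an eigenvector of $T(x)$ whenever $x\in F_i$. A continuous field is reflective everywhere exactly when it extends to a continuous $\Gamma$-invariant field on $\mathbb T$. Let $\mathcal Z\subset\mathcal Y$ consist of the reflective fields whose extension is divergence free.

Write $\mathcal KX=DX+DX^{\mathsf T}$. For $X\in\mathcal X$, the normal $N_i$ is an eigenvector of $DX^{\mathsf T}$ on $F_i$. So $\mathcal KX\in\mathcal Y$ by \eqref{linear angle}.

\begin{lemma}\label{linear gauge}
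There is a bounded linear map $\Pi:\mathcal Y\to\mathcal X$ such that $T+\mathcal K\Pi T\in\mathcal Z$ for all $T\in\mathcal Y$.
\end{lemma}

\begin{proof}
We begin with linear algebra. Let $F_I=\bigcap_{i\in I}F_i$ be a proper face, and let $E$ be the span of the $N_i$ with $i\in I$. Let $Y_I\subset\mathrm{Sym}$ be defined by \eqref{linear angle} for $i,j\in I$, and let $C_I\subset Y_I$ consist of the matrices having these $N_i$ as eigenvectors. For $T\in Y_I$ define a matrix $B$ by
\[
B^{\mathsf T}N_i=-\tfrac12a_iN_i\quad(i\in I),\qquad B^{\mathsf T}y=-\operatorname{pr}_E(Ty)\quad(y\perp E).
\]
Then $B$ vanishes on $E^\perp$ and $T+B+B^{\mathsf T}$ vanishes on $E$. Apply this construction to the component of $T$ in a fixed complement of $C_I$ in $Y_I$. We obtain a linear map $B_I$ on $Y_I$, vanishing on $C_I$, such that $B=B_I(T)$ satisfies
\[
B|_{E^\perp}=0,\qquad B^{\mathsf T}N_i\in\R N_i\quad(i\in I),\qquad T+B+B^{\mathsf T}\in C_I .
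\]

Next we make $T\in\mathcal Y$ reflective on the skeleta $P^{(d)}$, for $d=0,\dots,n-1$ in turn. Suppose that it is reflective on $P^{(d-1)}$. On each $d$-dimensional face $F_I$ put $B=B_I(T)$. This vanishes on $P^{(d-1)}$, so it defines a $C^\alpha$ field on $P^{(d)}$.

Fix $i$ and let $\xi_i=d\lambda_i\circ B$. On $P^{(d)}\cap F_i$ this covector is a $C^\alpha$ multiple of $d\lambda_i$. Extend the factor to $F_i$ by a bounded linear extension operator. Now $\xi_i$ is a $C^\alpha$ covector field on the polyhedral set $\Sigma_i=P^{(d)}\cup F_i$, and it annihilates the tangent space of every face of $\Sigma_i$. Nearby points $x,y\in\Sigma_i$ are joined in $\Sigma_i$ by a polygonal path of length at most $C|x-y|$. Integrating along this path gives
\[
|\xi_i(x)(y-x)|\le C\|T\|_{C^\alpha}|x-y|^{1+\alpha}.
\]
Whitney's linear extension operator \cite[Chapter VI]{St} therefore gives a function $X_i\in C^{1,\alpha}$ with $X_i=0$ and $dX_i=\xi_i$ on $\Sigma_i$. It satisfies
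\[
|D^2X_i|\le C\|T\|_{C^\alpha}\operatorname{dist}(\cdot,\Sigma_i)^{\alpha-1}.
\]
Since $\alpha>1/2$, we have $X_i\in H^2(P)$.

Define $X\in\mathcal X$ by $d\lambda_i(X)=X_i-\lambda_i\sum_jX_j$. This is consistent because the right-hand sides add up to zero. The $1$-jet of $\sum_jX_j$ vanishes on $P^{(d)}$, so $DX=B$ there. Hence $T+\mathcal KX$ is reflective on $P^{(d)}$.

After $n$ steps, $T$ extends to an invariant field in $C^\alpha\cap H^1(\mathbb T)$. Solve the constant coefficient elliptic system $\dv\mathcal KX=-\dv T$ on $\mathbb T$, with $X$ of mean zero. The Schauder and $L^2$ estimates bound $X$ in $C^{1,\alpha}\cap H^2$. By uniqueness $X$ is $\Gamma$-invariant, so $X\in\mathcal X$ and $T+\mathcal KX\in\mathcal Z$. Let $\Pi T$ be the sum of the vector fields used.
\end{proof}

\begin{lemma}\label{gauge}
Let $\varepsilon_0$ be small, and let $k$ and $g$ be as in Theorem \ref{sphere}. There is a face-preserving $C^1$ diffeomorphism $\phi$ of $P$, of class $H^2$, such that $T=T_k(\cdot,\phi^*g)$ lies in $\mathcal Z$ and $\|T\|_{\mathcal Y}\le C\varepsilon_0$.
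\end{lemma}

\begin{proof}
Let $X\in\mathcal X$ with $\|X\|\le r$, where $r$ is small. Then $|d\lambda_i(X)|\le Cr\lambda_i$. So $\phi=\mathrm{id}+X$ maps each face of $P$ into itself, and is therefore onto. Being $C^1$-close to the identity, it is a diffeomorphism. The metric $\phi^*g$ still satisfies (iii), and thus
\[
\mathcal N(X):=T_k(\cdot,\phi^*g)-\mathcal KX\in\mathcal Y .
\]
The space $C^\alpha\cap H^1$ is a Banach algebra on which smooth functions act smoothly by composition. Also $\|g\circ\phi-\delta\|_{C^1}\le C\varepsilon_0$, and $X\mapsto g\circ\phi$ is $C\varepsilon_0$-Lipschitz for the $C^1$ norms. When $k=0$ and $g=\delta$, both $\mathcal N$ and its derivative vanish at $X=0$. Hence $\|\mathcal N(0)\|\le C\varepsilon_0$, and $\mathcal N$ is $C(r+\varepsilon_0)$-Lipschitz on the ball of radius $r$.

The contraction principle gives a solution of $X=\Pi\mathcal N(X)$ with $\|X\|\le C\varepsilon_0$. For this $X$ we have $T=\mathcal N(X)+\mathcal K\Pi\mathcal N(X)\in\mathcal Z$.
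\end{proof}

\subsection{An integral formula with first derivatives only}

To estimate $I_k$ in the $H^1$ norm we use a frame adapted to the facets. Write $G=G_k(x,T)$, and let $\nu_i(G)$ be the outward $G$-unit normal to the direction of $F_i$. The vectors $n_i=G^{1/2}\nu_i(G)$ have Euclidean length one. Let $\bar n_i(k,x)$ be their values at $T=0$. Let $\mathcal S_i$ be the set of $(k,x,T)$ such that $x\in F_i$ and $N_i$ is an eigenvector of $T$.

\begin{lemma}\label{frame}
For $x\in P$ and small $k,T$ there is a $G$-orthonormal basis $e_1,\dots,e_n$, depending smoothly on $(k,x,T)$, such that $\nu_i(G)=\sum_a\bar n_i^a\,e_a$ on each $\mathcal S_i$.
\end{lemma}

\begin{proof}
For $i\ne j$, the difference $\langle n_i,n_j\rangle-\langle\bar n_i,\bar n_j\rangle$ is a smooth multiple of $\vartheta_{ij}$. By \eqref{angle} and \eqref{chart}, with Euclidean conormals $\eta_{ij}$,
\[
\vartheta_{ij}=\Big(\tfrac12T(N_i,\eta_{ij})+\langle\omega,\vartheta\rangle\tfrac{\lambda_i}\Lambda\Big)+\Big(\tfrac12T(N_j,\eta_{ji})+\langle\omega,\vartheta\rangle\tfrac{\lambda_j}\Lambda\Big).
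\]
So the difference equals $p_{ij}+p_{ji}$, where $p_{ij}$ is smooth and vanishes on $\mathcal S_i$ and at $T=0$. Put $p_{ii}=0$.

Fix $\ell$. The vectors $n_j$ with $j\ne\ell$ form a basis. By the implicit function theorem, the equations
\[
\langle z_i,\,n_j+\tfrac12z_j\rangle=-p_{ij}\qquad(i,j\neq\ell)
\]
have a small smooth solution $(z_i)$, and necessarily $z_i=0$ on $\mathcal S_i$. The vectors $n_i+z_i$ have the same Gram matrix as the $\bar n_i$. Thus $O_\ell\bar n_i=n_i+z_i$ for $i\ne\ell$ defines an orthogonal matrix $O_\ell$ close to the identity.

Let $B=\sum_\ell\lambda_\ell O_\ell$. On $\mathcal S_i$ we have $\lambda_i=0$, so $B\bar n_i=n_i$ and $B^{\mathsf T}n_i=\bar n_i$. Hence the orthogonal matrix $O=B(B^{\mathsf T}B)^{-1/2}$ maps $\bar n_i$ to $n_i$ there. Take the columns of $G^{-1/2}O$.
\end{proof}

For an orthonormal frame $(e_a)$ put
\[
U=\sum_a(\dv e_a)\,e_a,\qquad q=\sum_a\big((\dv e_a)^2-\tr(\nabla e_a\circ\nabla e_a)\big).
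\]

\begin{lemma}\label{integral}
Let $g$ be a smooth metric on $P$. Let the function $w$ and the orthonormal frame $(e_a)$ be of class $C^0\cap H^1$. Suppose that the functions $n^a=g(\nu,e_a)$ are $C^1$ on each facet. Then
\begin{equation}\label{first order}
\int_PwR_g+2\int_{\partial P}wH_g=\int_P\big(2U(w)+wq\big)+2\sum_a\int_{\partial P}w\,e_a^\top(n^a),
\end{equation}
where $\top$ denotes the tangential part.
\end{lemma}

\begin{proof}
Suppose first that the frame is smooth. Sum the identity
\[
\operatorname{Ric}(e,e)=\dv\big(\nabla_ee-(\dv e)e\big)+(\dv e)^2-\tr(\nabla e\circ\nabla e)
\]
over the frame. Since $\sum_a\nabla_{e_a}e_a=-U$, this gives $R_g=-2\dv U+q$. The tangential divergence of $\nu=\sum n^ae_a$ is $H_g=g(U,\nu)+\sum e_a^\top(n^a)$. Integration by parts gives \eqref{first order}.

Now approximate a general frame by smooth orthonormal frames in $C^0\cap H^1$. If $w$ vanishes near the codimension two skeleton $S$, all terms converge. For the last term this follows from the duality of $H^{1/2}$ and $H^{-1/2}$ on compact subsets of the open facets.

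Finally, $S$ has zero capacity. So there are cutoff functions $0\le\zeta_j\le1$, vanishing near $S$, with $\zeta_j\to1$ off $S$ and $\|d\zeta_j\|_{L^2}\to0$. Apply the identity to $\zeta_jw$ and pass to the limit, using $U\in L^2$ and $q\in L^1$.
\end{proof}

Let $z=(T,v)$ be of class $C^0\cap H^1$ and small in $C^0$, with $T$ reflective and $v$ a function. Rewrite $I_k$ by \eqref{first order}, and substitute the metric $G_k(\cdot,T)$, the frame of Lemma \ref{frame}, the weight $w=V_ke^v$, and $n^a=\bar n_i^a$ on $F_i$. Call the result $J_k(z)$. Since $\bar n_i$ does not depend on $z$, it has the form
\begin{equation}\label{shape}
J_k(z)=\int_P\mathcal L(k,x,z,Dz)\,dx+\sum_i\int_{F_i}\mathcal B_i(k,x,z)\,dA_\delta .
\end{equation}
Here $\mathcal B_i$ is smooth, and $\mathcal L$ is a polynomial of degree at most two in $Dz$ with smooth coefficients. For smooth $z$ we have $J_k(z)=I_k(G_k(\cdot,T),V_ke^v)$.

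\subsection{Proof of Theorem \ref{sphere}}

\begin{proof}
Take $\phi$ and $T\in\mathcal Z$ from Lemma \ref{gauge}. The mean of $T$ over $\mathbb T$ is $\Gamma$-invariant, so it lies in $\ker\Theta=\R\delta$. Write $T=s\delta+T'$ with $T'$ of mean zero, and set
\[
v=-\tfrac14\tr T',\qquad z_0=(s\delta,0),\qquad z'=(T',v).
\]
Push the frame and the weight forward by $\phi$. They remain of class $C^0\cap H^1$, and the functions $n^a=\bar n_i^a\circ\phi^{-1}$ are $C^1$. The quantities $U$ and $q$ are determined by the Lie brackets of the frame, so they are natural under the $C^1\cap H^2$ diffeomorphism $\phi$. Lemma \ref{integral} and hypotheses (i), (ii) give
\begin{equation}\label{lower}
J_k(z_0+z')=I_k\big(g,(V_ke^v)\circ\phi^{-1}\big)\ge0 .
\end{equation}

Taylor's formula in \eqref{shape} and the trace inequality give
\begin{equation}\label{taylor}
J_k(z_0+z')=J_k(z_0)+\ell_{k,s}(z')+Q_{k,s}(z')+O\big(\|z'\|_{C^0}\|z'\|_{H^1}^2\big).
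\end{equation}
The linear form $\ell_{k,s}$ and the quadratic form $Q_{k,s}$ are bounded on $H^1$ and depend smoothly on $(k,s)$. Radial mollification on $\mathbb T$ preserves invariance and the equation $\dv T'=0$. So in evaluating these two forms we may assume that $z'$ is smooth on $\mathbb T$. We treat the three terms in turn.

First, $\sum_i\kappa_i\int_{F_i}V_k=\int_P\Delta V_k=-nk\int_PV_k$, with all integrals taken for $g_k$. With $r=e^{s/2}$ this gives
\begin{equation}\label{scale}
J_k(z_0)=I_k(r^2g_k,V_k)=-n(n-1)k\,r^{n-2}(r-1)^2\int_PV_k\le-cks^2 .
\end{equation}

Second, both $(g_k,V_k)$ and the flat pair $(e^s\delta,1)$ satisfy \eqref{static}. By Proposition \ref{first variation}, $\ell_{k,s}(z')$ vanishes when $s=0$ and when $k=0$. Hence
\begin{equation}\label{cross}
|\ell_{k,s}(z')|\le Ck|s|\,\|z'\|_{H^1}.
\end{equation}

Third, $Q_{0,0}(z')$ is the coefficient of $t^2$ in $I_0(G_0(\cdot,tT'),e^{tv})$. The metrics $G_0(\cdot,tT')$ and $\delta+tT'$ agree to first order in $t$. Both have the Euclidean angles, the second because it is $\Gamma$-invariant. So their difference at order $t^2$ has $\dot\theta_{ij}=0$, and by Proposition \ref{first variation} we may use $\delta+tT'$ instead. Its facets are fixed by isometric reflections and are thus totally geodesic. Because $\dv T'=0$, its scalar curvature is $R=-t\Delta\tr T'+O(t^2)$, and the standard second variation at a flat metric reads
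\[
\int_{\mathbb T}R\,dv=\frac{t^2}4\int_{\mathbb T}\big(|D\tr T'|^2-|DT'|^2\big)+O(t^3).
\]
The weight $e^{tv}$ adds $-t^2\int v\,\Delta\tr T'=-\frac{t^2}4\int|D\tr T'|^2$. By invariance and the Poincar\'e inequality on $\mathbb T$,
\begin{equation}\label{coercive}
Q_{0,0}(z')=-\frac14\int_P|DT'|^2\le-c\|z'\|_{H^1}^2 .
\end{equation}

The numbers $k$, $|s|$ and $\|z'\|_{C^0}$ are at most $C\varepsilon_0$. Combining \eqref{lower}--\eqref{coercive}, we get
\[
0\le-cks^2+Ck|s|\,\|z'\|_{H^1}-(c-C\varepsilon_0)\|z'\|_{H^1}^2 .
\]
For $\varepsilon_0$ small and $0<k<\varepsilon_0$, the right-hand side is a negative definite form in $(|s|,\|z'\|_{H^1})$. So $T=0$, that is, $\phi^*g=g_k$.
\end{proof}

\section{Products of simplices}\label{sec:products}

In this last section we deduce Theorem \ref{products} from Theorem \ref{known} and Lemma \ref{alternative}. Write $P=\Delta_1\times\dots\times\Delta_r$ and
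\[
K(\kappa)=\{a\in\R^n:\langle a,N_\ell\rangle\le\kappa_\ell\text{ for all }\ell\}.
\]
Translating or rescaling a factor of $P$ does not change the angles, so we may do this freely.

\begin{proof}[Proof of Theorem \ref{products}]
Condition \eqref{criterion} is necessary by Theorem \ref{known}. Assume now that it holds.

Suppose first that $K(\kappa)\neq\emptyset$. For small $\varepsilon>0$, the polytope $K'=K(\kappa+\varepsilon)$ is a product of homothetic copies of the $\Delta_j$. We can choose $\rho>\max_{K'}|a|$ with $-n(n-1)\rho^2>\sigma$. The metric $4(\rho^2-|x|^2)^{-2}\delta$ on $K'$ has the Euclidean angles and constant curvature $-\rho^2$. Its facets have mean curvatures $(n-1)(\kappa_\ell+\varepsilon)$, as required.

Suppose next that $K(\kappa)=\emptyset$. The only linear relation among the normals of a simplex has the volumes of its facets as coefficients. By Farkas' lemma, some factor $\Delta_j$, with facets $f_\ell$, therefore has $\sum|f_\ell|\kappa_\ell<0$. Shrinking this factor enough, we arrange that $\sum|F_\ell|\kappa_\ell<0$, where the sum is over all facets of $P$.

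The static potential of $(P,\delta)$ is $V=1$. Apply Lemma \ref{alternative} with $f=0$ and $b_\ell=-(n-1)\kappa_\ell$. It gives an admissible variation $2u\delta+h_0$ with $\dot R>0$ on $P$ and $\dot H>(n-1)\kappa_\ell$ on each $F_\ell$. The metrics $t^2e^{2tu}(\delta+th_0)$ have the Euclidean angles, scalar curvature $\dot R/t+O(1)$ and mean curvature $\dot H+O(t)$. For small $t>0$ they satisfy the required bounds.
\end{proof}

\end{document}
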